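\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\title{The cohomology of the general stable sheaf \\ on an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\proj}{\mathbb{P}^1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{{\bf Remark}}
\newtheorem*{dfn}{{\bf Definition}}

\begin{document}

\maketitle

\begin{abstract}
We study the weak Brill-Noether problem on elliptic surfaces with a section and $\chi(\oo_X)>0$. The polarisation is close to the fibre, and the first Chern class lies in the span of the section and the fibre. When the rank and fibre degree are coprime, we compute the cohomology of the general stable sheaf in every non-empty moduli space. When they are not, we do so for bundles with a smooth spectral curve, in a range which over $\proj$ contains all such bundles. The answer is given by a truncated Euclidean algorithm. It yields sharp criteria for the existence of theta divisors and of Ulrich bundles.
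\end{abstract}

\section{Introduction} \label{intro}

A general line bundle on a curve has at most one non-zero cohomology group, and classical Brill-Noether theory describes the exceptions. On a surface, even the general stable bundle can have unexpected cohomology. To determine this cohomology is the {\em weak Brill-Noether problem}. It was solved for the projective plane by G\"ottsche and Hirschowitz \cite{GH} and for Hirzebruch surfaces by Coskun and Huizenga \cite{CH1}. More recent work deals with K3, abelian and Enriques surfaces \cite{CNY1,CNY2,Li,FPT}. As the survey \cite{CHN} explains, the two available methods use prioritary sheaves on rational surfaces and Bridgeland stability on $K$-trivial ones. For an arbitrary surface there is an asymptotic result, in which $c_2$ is taken large after the rank and $c_1$ have been fixed \cite{CH2}. We know of no surface of positive Kodaira dimension on which the problem has been solved for a range of classes including all ranks and all discriminants.

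Elliptic surfaces are the natural place to begin, because their moduli spaces have been described by Friedman \cite{F}, Bridgeland \cite{B} and Yoshioka \cite{Y}. A {\em relative Fourier-Mukai transform} turns the general stable sheaf into an ideal sheaf of points or a line bundle on a spectral curve. This does not compute its cohomology, since the same transform turns $\oo_X$ into a bundle of high rank. We shall factor the transform into elementary steps, following the Euclidean algorithm as Atiyah did on a single elliptic curve \cite{A}, and stop part of the way through. The steps are introduced in Section \ref{fm} and applied to moduli spaces in Section \ref{moduli}. Section \ref{natural} determines where to stop.

The main result is Theorem \ref{main} in Section \ref{formula}. It gives {\em an explicit formula for the cohomology of the general stable sheaf, valid in every rank and for every discriminant when the rank and fibre degree are coprime.} The same formula holds in the non-coprime case for bundles with a smooth spectral curve, under numerical conditions which are automatic over $\proj$. The multiplicities in it are the coefficients of the $q$-deformed rational numbers of Morier-Genoud and Ovsienko \cite{MO}.

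We assume throughout that $c_1$ is a combination of the section and the fibre. This is no restriction on a very general Weierstrass surface over $\proj$ of Kodaira dimension one, whose Picard number is two \cite{Co}. We do not treat other first Chern classes, or the other components which may occur in the non-coprime case.

Section \ref{appl} contains some consequences. For instance, suppose that the rank $r$ is coprime to the fibre degree $d\geq2$, and let $a$ be the remainder of $r$ modulo $d$. Then {\em the general stable sheaf of Euler characteristic zero has no cohomology if and only if}
$$ 2rc_2-(r-1)c_1^2\ \geq\ (r^2+d^2-ad+a^2)\,\chi(\oo_X). $$

\paragraph{Notation.}
We work over $\mathbb{C}$. Let $\pi:X\to B$ be a relatively minimal elliptic surface with a section $\sigma$ and fibre class $f$, over a curve of genus $g$. Reducible fibres are allowed. Put $L=(R^1\pi_*\oo_X)^{-1}$ and assume that
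$$ \ell=\deg L=\chi(\oo_X)>0. $$
We use the following standard facts \cite{Mi}: $\sigma^*\oo(\sigma)=L^{-1}$, $K_X=\pi^*(K_B\otimes L)$, $\Pic^0X=\pi^*\Pic^0B$, and $R\pi_*\oo(\tau)=\oo_B$ for every section $\tau$. Pullbacks of line bundles from $B$ are often written without $\pi^*$.

A {\em class} is a triple $v=(r,c_1,c_2)$ with $c_1\in\mathbb{Z}\sigma+\mathbb{Z}f$. For $r>0$ we set
$$ d=c_1\cdot f,\quad m=\gcd(r,d),\quad \Delta=2rc_2-(r-1)c_1^2,\quad
k=\frac{\Delta-(r^2-m^2)\ell}{2m}. $$
The numbers $m$, $\Delta$ and $k$ are unchanged by dualising and by twisting with $\oo(\sigma)$ or $\Pic B$. Stability refers to a {\em suitable} polarisation, that is, to $H+nf$ with $H$ ample and $n$ large in terms of $v$. A sheaf is {\em natural} if it has at most one non-zero cohomology group. Finally, $x^+=\max(x,0)$.

\section{Two Relative Fourier-Mukai Transforms} \label{fm}

To an object $E$ of the bounded derived category $D(X)$ we attach three objects of $D(B)$:
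$$ S(E)=R\pi_*(E(-\sigma)),\qquad U(E)=R\pi_*E,\qquad T(E)=L\sigma^*E. $$
Restriction to $\sigma$ gives a triangle
\begin{equation} \label{SUT}
S(E)\longrightarrow U(E)\longrightarrow T(E).
\end{equation}
Define $\Phi E=E(-\sigma)$, and define $\Psi E$ to be the cone of the evaluation map:
\begin{equation} \label{psi}
\pi^*S(E)\otimes\oo(\sigma)\longrightarrow E\longrightarrow\Psi E.
\end{equation}

Up to a shift and twists by $\oo(\pm\sigma)$, $\Psi$ is the integral functor whose kernel is the ideal of the diagonal in $X\times_BX$. This kernel parametrises the ideal sheaves of points in the fibres. They are stable because, by Zariski's lemma, every non-zero proper subsheaf of the structure sheaf of a fibre has negative Euler characteristic. The kernel therefore identifies $X$ with Bridgeland's surface $J_X(1,-1)$ of stable fibre sheaves of rank $1$ and degree $-1$. A tautological sheaf for such a surface induces an equivalence \cite[Theorem 1.2]{B}, so $\Psi$ is an autoequivalence of $D(X)$.

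The functors $\Phi^{\pm1}$ and $\Psi^{\pm1}$ commute with twisting by $\Pic B$ and restrict to equivalences on the smooth fibres. They preserve flat families wherever they take sheaves to sheaves \cite[2.4]{B}.

\begin{lem} \label{rules}
For every $E$ in $D(X)$ we have
\begin{align*}
U(\Phi E)&\cong S(E), & T(\Phi E)&\cong T(E)\otimes L,\\
U(\Psi E)&\cong T(E), & S(\Psi E)&\cong S(E)\otimes L^{-1}.
\end{align*}
\end{lem}
\begin{proof}
The first line is clear. Since $R\pi_*\oo(\sigma)=\oo_B$, the functor $U$ turns the first arrow of (\ref{psi}) into the first arrow of (\ref{SUT}). Hence $U(\Psi E)\cong T(E)$. The functor $S$ turns the same arrow into a map $S(E)\otimes R\pi_*\oo_X\to S(E)$ which is left inverse to the unit of adjunction. Its cone is $S(E)\otimes R^1\pi_*\oo_X$.
\end{proof}

It is convenient to describe the class $v$ of $E$ by the four integers
$$ \alpha=\rk T(E)=r,\quad \beta=\rk S(E)=d-r,\quad s=\chi(S(E)),\quad t=\chi(T(E)). $$
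Since $t=c_1\cdot\sigma+r(1-g)$ and $s+t=\chi(v)$, this gives a bijection between classes and $\mathbb{Z}^4$. The slopes of $S(E)$ and $T(E)$ are compared by
$$ \delta=\beta t-\alpha s, $$
which is unchanged by twisting with $\Pic B$.

\begin{lem} \label{numbers}
The functors act on classes by
\begin{equation} \label{action}
\begin{split}
\Phi(\alpha,\beta,s,t)&=(\alpha,\ \beta-\alpha,\ s-t-\alpha\ell,\ t+\alpha\ell),\\
\Psi(\alpha,\beta,s,t)&=(\alpha-\beta,\ \beta,\ s-\beta\ell,\ t-s+\beta\ell),
\end{split}
\end{equation}
and both replace $\delta$ by $\delta+\alpha\beta\ell$. For classes of positive rank, $k$ is an integer and
\begin{equation} \label{delta}
2\delta=2mk-\ell(\alpha^2+\alpha\beta+\beta^2+m^2).
\end{equation}
Both functors preserve $m$ and $k$ as long as the rank stays positive.
\end{lem}
\begin{proof}
The formulas (\ref{action}) follow from Lemma \ref{rules} and (\ref{SUT}). Substituting them into $\beta t-\alpha s$ gives the change in $\delta$.

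Write $c_1=d\sigma+ef$. Then $c_1^2=2de-d^2\ell$ and $t=e-d\ell+r(1-g)$, and by Riemann-Roch
$$ \chi(v)=r\ell+\tfrac12\big(c_1^2-d(2g-2+\ell)\big)-c_2. $$
Hence $2\delta=2dt-2r\chi(v)=\Delta-\ell(2r^2-rd+d^2)$, which is (\ref{delta}). The number $k$ is an integer because $m$ divides $\delta$ and $(\alpha^2+\alpha\beta+\beta^2)/m^2$ is odd. Finally, both functors preserve $\gcd(\alpha,\beta)=m$ and lower $\alpha^2+\alpha\beta+\beta^2$ by $2\alpha\beta$, so they preserve $k$.
\end{proof}

\begin{dfn}
A class is {\em positive} if $\alpha,\beta>0$, and {\em basic} if $\alpha=\beta>0$. The {\em reduction} of a positive, non-basic class is its image under $\Phi$ if $\beta>\alpha$, and under $\Psi$ if $\alpha>\beta$. We use the same word for objects of that class.
\end{dfn}

Repeated reduction performs the Euclidean algorithm on $(\alpha,\beta)$ and ends at a basic class. We denote the resulting composite of $\Phi$'s and $\Psi$'s by $\Theta$. It depends only on the ratio $\beta/\alpha$.

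\section{Spectral Data and the General Sheaf} \label{moduli}

We must first say what is meant by a general sheaf, and check that this notion is preserved by reduction.

\subsection{Coprime rank and fibre degree}

In this subsection only, we allow arbitrary first Chern classes. The following result is due to Bridgeland \cite[Theorem 1.1 and Section 7.1]{B}. For $r=1$ the moduli space is simply $\Pic^0B\times\Hilb^kX$.

\begin{thm} \label{bridgeland}
Suppose that $r>0$ is coprime to $c_1\cdot f$, and put
$$ 2k=\Delta-(r^2-1)\ell=\ell-\chi(v,v). $$
A torsion-free sheaf with invariants $v$ is stable if and only if its restriction to the general fibre is stable. The moduli space $\cM(v)$ of these sheaves is non-empty if and only if $k\geq0$. It is then a smooth irreducible projective variety of dimension $g+2k$.
\end{thm}

\begin{lem} \label{ideal}
Let $\alpha,\beta>0$ be coprime. Let $\tau$ be a section, $N$ a line bundle on $B$, and $Z\subset X$ a general set of $k\geq0$ points. Then
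$$ E=\Theta^{-1}\big(I_Z(\tau+\sigma)\otimes N\big) $$
is a stable sheaf of rank $\alpha$ and fibre degree $\alpha+\beta$, and $S(E)$ and $T(E)$ are vector bundles. If $k=0$ then $E$ is locally free. As $Z$ and $N$ vary with $\deg N$ fixed, these sheaves fill a dense subset of their moduli space.
\end{lem}
\begin{proof}
Suppose first that $\alpha=\beta=1$. The points of $Z$ lie in distinct fibres and avoid $\tau$ and $\sigma$. Therefore $S(E)=N(-\pi(Z))$ and $T(E)$ are line bundles.

In general, let $E'$ be the reduction of $E$. We may assume by induction that $E'$ is torsion-free and that $S(E')$ and $T(E')$ are vector bundles. Then $U(E')$ is a vector bundle, and by Lemma \ref{rules} so are $S(E)$ and $T(E)$. Either $E=E'(\sigma)$, or (\ref{psi}) expresses $E$ as an extension of $E'$ by a vector bundle. Thus $E$ is torsion-free, and it is locally free if $E'$ is.

The restriction of $E$ to a general fibre is the image of a line bundle under an equivalence. It is therefore simple, and hence stable. We obtain an injective morphism from an open subset of $\Pic^0B\times\Hilb^kX$ to the moduli space. As $\chi(E,E)=\chi(I_Z,I_Z)=\ell-2k$, both spaces are irreducible of dimension $g+2k$, so this morphism is dominant.
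\end{proof}

\subsection{Spectral curves}

\begin{dfn}
A class of positive rank is {\em admissible} if either $m=1$ and $k\geq0$, or
$$ m\geq2,\qquad m\ell\geq2g,\qquad k\geq m\ell+2g. $$
\end{dfn}

Let $v$ be positive and admissible with $m\geq2$. The basic class $\Theta v$ has $t-s=k-2m\ell$ by (\ref{delta}). So, by (\ref{action}), the class $\Psi\Theta v$ has rank $0$, fibre degree $m$ and $c_1\cdot\sigma=k-m\ell$. Its first Chern class is therefore $m\sigma+kf$.

We have $\pi_*\oo(m\sigma)=\oo_B\oplus L^{-2}\oplus\dots\oplus L^{-m}$. It follows that the linear systems $|m\sigma+\pi^*N|$, for $N\in\Pic^kB$, are base point free and of constant dimension. They also have positive self-intersection. A general member $C$ is thus smooth and connected. It meets each singular fibre transversally, at smooth points of the component which meets $\sigma$. Call a member with these properties a {\em spectral curve}. When $g=0$, admissibility is also necessary for a spectral curve to exist, because $C\cdot\sigma=k-m\ell$.

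The pairs $(C,\cL)$, where $\cL$ is a line bundle of class $\Psi\Theta v$ on a spectral curve $C$, form an irreducible family. Define
$$ \cM(v)=\{\,\Theta^{-1}\Psi^{-1}\cL\,\}. $$
For basic $v$ this is, up to a twist, the spectral construction of Friedman, Morgan and Witten \cite{FMW}, in the Fourier-Mukai form used in \cite{JM}.

We can relate it to the coprime case by base change. The surface $Y=X\times_BC$ is a smooth, relatively minimal elliptic surface over $C$ with $\chi(\oo_Y)=m\ell$. It has a tautological section $\tau$ in addition to $\sigma$. The projection $\nu:Y\to X$ is finite and flat, and $\nu_*$ commutes with $\Phi$ and $\Psi$ by base change and the projection formula.

For $M\in\Pic C$ we have $S(\oo_Y(\tau+\sigma)\otimes M)=M$. By (\ref{psi}), $\Psi$ therefore takes $\oo_Y(\tau+\sigma)\otimes M$ to its restriction to $\tau$. Since $\nu$ maps $\tau$ isomorphically onto $C$, the members of $\cM(v)$ with spectral curve $C$ are precisely the objects
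\begin{equation} \label{push}
E=\nu_*G,\qquad G=\Theta^{-1}\big(\oo_Y(\tau+\sigma)\otimes M\big),
\end{equation}
where $M$ runs through one component of $\Pic C$.

\begin{prop} \label{spectral}
Each $E\in\cM(v)$ is a $\mu$-stable vector bundle, and $S(E)$ and $T(E)$ are vector bundles. The family $\cM(v)$ is an irreducible open subset of the moduli space of stable sheaves.
\end{prop}
\begin{proof}
By Lemma \ref{ideal} on $Y$, the objects $G$, $S(G)$ and $T(G)$ are vector bundles. So are their direct images $E$, $S(E)$ and $T(E)$.

On the geometric generic fibre, $E$ is a sum of $m$ stable bundles of equal slope. They correspond under an equivalence to the $m$ points of $C$ in that fibre. Hence they are pairwise non-isomorphic and are permuted transitively by the Galois group. It follows that every non-zero subsheaf of $E$ of smaller rank has smaller fibre slope. Since the family is bounded, its members are $\mu$-stable with respect to $H+nf$ for large $n$.

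Finally, a small deformation of $\cL$ on $X$ is again a line bundle on a spectral curve. Thus $\cM(v)$ is open.
\end{proof}

For any admissible $v$ with $m\geq2$, we define $\cM(v)$ by twisting $\cM(v(j\sigma))$ with $\oo(-j\sigma)$, where $v(j\sigma)$ is positive. This is independent of $j$, because the reduction of $v((j+1)\sigma)$ is $v(j\sigma)$.

We now have an irreducible family $\cM(v)$ for every admissible class, and a {\em general sheaf of class $v$} means a general member of it. Lemma \ref{ideal} and the construction above show that {\em the reduction of a general sheaf is general}. The same is true of its twists by $\oo(\sigma)$ and by $\Pic B$.

\subsection{Modifications and duals}

The next lemma is the usual device of modifying a sheaf at a point (see \cite{CH1}). When $m\geq2$ we must also check that the modified sheaf deforms back into our family.

\begin{lem} \label{modify}
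Let $v=(\alpha,\beta,s,t)$ be positive and admissible. Then $v^-=(\alpha,\beta,s-1,t)$ is admissible. If the general sheaf of class $v$ is natural, then so is the general sheaf of class $v^-$.
\end{lem}
\begin{proof}
By (\ref{delta}), passing to $v^-$ increases $k$ by $r_0=r/m$, so $v^-$ is admissible.

Let $E$ be general of class $v$. Write $E=\nu_*G$ as in (\ref{push}) if $m\geq2$, and put $Y=X$ and $G=E$ if $m=1$. Then $G$ is natural, and $H^2(G)=0$ because $U(E)$ is a vector bundle. Let $G^-$ be the kernel of a general surjection $G\to\oo_y$ at a general point $y$. We have $H^2(G^-)=0$. If $H^0(G)=0$ then $H^0(G^-)=0$. Otherwise $H^1(G)=0$ and $H^0(G)\to H^0(\oo_y)$ is onto, so $H^1(G^-)=0$. Thus $G^-$ is natural. It is stable by Theorem \ref{bridgeland}, and for $m=1$ the lemma follows by semicontinuity.

Now let $m\geq2$. The object $\Theta\oo_y$ is supported on a smooth fibre, and $\chi(G^-,G^-)=\chi(\oo_Y)-2r_0$. Hence $\Theta G^-$ has the Chern classes of a sheaf
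$$ J=I_Z(\tau+\sigma)\otimes M',\qquad |Z|=r_0,\quad M'\in\Pic C. $$
By Lemma \ref{ideal} on $Y$ and semicontinuity, $\Theta^{-1}J$ is natural for general $Z$ and $M'$.

Let $F_1,\dots,F_{r_0}$ be the fibres of $Y$ through $Z$. The evaluation map (\ref{psi}) for $J$ is a twist of the inclusion $\oo(-\tau-\sum F_i)\subset I_Z$. So $\Psi J$ is a line bundle on the curve $\tau+\sum F_i$. This curve is a partial normalisation of the nodal curve
$$ C'=C+\sum\nu(F_i)\subset X. $$
Therefore $\cL'=\nu_*\Psi J$ is a torsion-free sheaf of rank one on $C'$. It has class $\Psi\Theta v^-$, and $\Theta^{-1}\Psi^{-1}\cL'=\nu_*\Theta^{-1}J$ is natural.

The sheaf $\cL'$ is a flat limit of line bundles on $C'$, obtained by letting gluing parameters at the nodes tend to zero. A line bundle on $C'$ extends over any small deformation of $C'$, as $H^2(\oo_{C'})=0$. In particular it deforms to a line bundle on a spectral curve for $v^-$. The groups
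$$ H^i(\Theta^{-1}\Psi^{-1}\cL)=\Ext^i(\Psi\Theta\oo_X,\cL) $$
have upper semicontinuous dimension in flat families of sheaves $\cL$, and the lemma follows.
\end{proof}

\begin{lem} \label{dual}
If $v$ is admissible and $r\geq2$, then the general sheaf of class $v$ is locally free, and its dual is a general sheaf of class $v^\vee$.
\end{lem}
\begin{proof}
Let $m=1$. The quotients of length $n$ of a bundle of rank $r$ form a variety of dimension $n(r+1)$ \cite[Theorem 6.A.1]{HL}. By Theorem \ref{bridgeland}, the sheaves in $\cM(v)$ of colength $n>0$ in their double duals therefore form a family of dimension at most
$$ g+2(k-rn)+n(r+1)<g+2k. $$
Duality identifies the locally free parts of $\cM(v)$ and $\cM(v^\vee)$.

Let $m\geq2$, and put $r_0=r/m$ and $d_0=d/m$. Fix a spectral curve $C$. The members of $\cM(v)$ with this curve have the form $\nu_*G$, where $G$ is a stable bundle on $Y$ satisfying
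\begin{equation} \label{rigid}
\rk G=r_0,\quad \chi(G,G)=\chi(\oo_Y),\quad \det G\equiv\tau+(d_0-1)\sigma \pmod{\Pic C}.
\end{equation}
The last condition holds because $\Phi$ and $\Psi$ change determinants only by multiples of $\sigma$ and by $\Pic C$.

We claim that (\ref{rigid}) determines $G$ up to a twist by $\Pic C$. Suppose that the first Chern classes of two such bundles differ by $nf$. Their discriminants agree, so $r_0$ divides $(r_0-1)nd_0$, and hence $n$. After a twist they lie in the same moduli space. By Theorem \ref{bridgeland} this space is irreducible of dimension $g(C)$, so it is a single orbit of $\Pic^0C$.

Now $(\nu_*G)^\vee=\nu_*(G^\vee\otimes\omega_{C/B})$. Let $\tau'$ be the inverse of $\tau$ in the group law. Both sections meet the same fibre components as $\sigma$, so $\tau+\tau'\equiv2\sigma$ modulo $\Pic C$. Thus $G^\vee$ satisfies (\ref{rigid}) with $\tau'$ and $-d_0$ in place of $\tau$ and $d_0$. But $\tau'$ is the tautological section of the spectral curve $-C$. By the claim, duality maps $\cM(v)$ into $\cM(v^\vee)$, and by symmetry onto it.
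\end{proof}

\section{A Criterion for Natural Cohomology} \label{natural}

If $\delta<0$, then $S(E)$ destabilises the bundle $U(E)$, and we cannot expect $E$ to be natural. We now show that for positive classes there is no further obstruction.

First observe that a positive class with $\delta\geq0$ has $k\geq2m\ell$, by (\ref{delta}). Consequently:
\begin{equation} \label{adm}
\text{a positive class with $\delta\geq0$ is admissible if $m=1$ or $m\ell\geq2g$.}
\end{equation}

\begin{prop} \label{balanced}
Let $E$ be a general sheaf of a positive admissible class $v$.
\begin{enumerate}
\item If $v$ is basic, or if $\delta+\alpha\beta\ell\geq0$, then $S(E)$ and $T(E)$ are natural.
\item If $\delta\geq0$, then $U(E)$ is natural.
\end{enumerate}
The same conclusions hold after twisting by any finitely many given line bundles on $B$.
\end{prop}
\begin{proof}
Twisting by $\Pic B$ preserves the hypotheses, so the last sentence follows from the rest. We prove the two statements together by induction on $\alpha+\beta$.

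Suppose that $v$ is basic. If $m=1$, then $S(E)$ and $T(E)$ are line bundles on $B$, and we may twist them by a general element of $\Pic^0B$. If $m\geq2$, then by (\ref{push}) they are direct images of line bundles on $C$, which we may twist by a general element of $\Pic^0C$. A general line bundle of given degree on a curve is natural, so the first statement holds.

Suppose that $v$ is not basic and $\delta+\alpha\beta\ell\geq0$. By Lemma \ref{numbers} the reduction $E'$ of $E$ has $\delta(E')\geq0$, so both statements apply to it. By Lemma \ref{rules}, each of $S(E)$ and $T(E)$ is one of $S(E')$, $T(E')$, $U(E')$ twisted by a power of $L$. This proves the first statement for all classes with the given $\alpha$ and $\beta$.

Now let $\delta\geq0$, so that $S(E)$ and $T(E)$ are natural. If $s,t\geq0$, then neither has $H^1$. If $s,t\leq0$, then neither has $H^0$. In both cases $U(E)$ is natural by (\ref{SUT}). The case $s>0>t$ is excluded by $\delta\geq0$.

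There remains the case $s<0<t$. The class $(\alpha,\beta,0,t)$ has $\delta=\beta t>0$, so it is admissible by (\ref{adm}). Its general sheaf is natural by the previous paragraph. Applying Lemma \ref{modify} $|s|$ times gives the result for $v$.
\end{proof}

\section{The Cohomology of the General Sheaf} \label{formula}

Each reduction increases $\delta$, so the first part of Proposition \ref{balanced} applies after finitely many steps. At that stage the cohomology of the original sheaf is assembled from natural pieces. We need to show that no cancellation occurs between them.

\subsection{Sheaves on the universal cubic}

On $X$ itself there are many extensions between the pieces. We exclude the unwanted ones by working equivariantly on the universal Weierstrass curve, as in \cite{FM}. Let
$$ \fB=[\,\mathrm{Spec}\,\mathbb{C}[g_2,g_3]/\mathbb{C}^*\,], $$
where $g_2$ and $g_3$ have weights $4$ and $6$, and let $\pi:\fX\to\fB$ be the universal Weierstrass cubic. We keep the names $\sigma$ and $L$. The sections of $L^n$ are the polynomials of weight $n$. So $H^0(\fB,L^n)=0$ for $n<0$, and coherent sheaves on $\fB$ have no higher cohomology.

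The formulas defining $\Phi$ and $\Psi$ give exact functors on perfect complexes on $\fX$. There is a natural map $\rho:X\to\fX$, which factors through the Weierstrass model of $X$. That model has rational singularities and $\fX$ is flat over $\fB$. Hence derived pullback by $\rho$ commutes with $R\pi_*$, and so with $\Phi$ and $\Psi$.

For $\Lambda=\Phi$ or $\Psi$, put $\Lambda^\dagger W=(\Lambda(W^\vee))^\vee$, where $\vee$ is the derived dual. Since $\Lambda$ is an equivalence on $X$, we have
\begin{equation} \label{parseval}
H^*(X,\rho^*W\otimes E)\cong H^*(X,\rho^*\Lambda^\dagger W\otimes\Lambda E),
\end{equation}
with all functors derived. Define sheaves on $\fX$ by
$$ \cS_n=\oo(-\sigma)\otimes L^{-n},\qquad \cT_n=\oo_\sigma\otimes L^{-n}. $$

\begin{dfn}
Let $P=\sum a_nq^n$ and $Q=\sum b_nq^n$ be Laurent polynomials with non-negative integer coefficients. A sheaf on $\fX$ has {\em type} $(P,Q)$ if it has a finite filtration whose factors are $a_n$ copies of $\cS_n$ and $b_n$ copies of $\cT_n$ for each $n$.
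\end{dfn}

\begin{lem} \label{types}
If $W$ has type $(P,Q)$, then $\Phi^\dagger W$ is a sheaf of type $(P,\,P+qQ)$, and $\Psi^\dagger W$ is a sheaf of type $(q^{-1}P+Q,\,Q)$.
\end{lem}
\begin{proof}
The functors are exact and commute with twisting by $L$, so it is enough to treat $\cS_0$ and $\cT_0$. Note that $\oo$ has type $(1,1)$. Clearly $\Phi^\dagger\cS_0=\oo$ and $\Phi^\dagger\cT_0=\cT_1$.

For $\cS_0^\vee=\oo(\sigma)$ we have $S=R\pi_*\oo$, and (\ref{psi}) gives $\Psi\oo(\sigma)=\oo(\sigma)\otimes L^{-1}$. Thus $\Psi^\dagger\cS_0=\cS_{-1}$. For $\cT_0^\vee=\oo_\sigma(\sigma)[-1]$, the evaluation map is the restriction $\oo(\sigma)\to\oo_\sigma(\sigma)$ shifted by $[-1]$. Its cone is $\oo$, so $\Psi^\dagger\cT_0=\oo$.
\end{proof}

\begin{lem} \label{sort}
Let $x\geq y$ be real numbers. Give $\cS_n$ the weight $x-n\ell$ and $\cT_n$ the weight $y-n\ell$. Then a sheaf of type $(P,Q)$ has a filtration, with the same factors, in which the weights are non-increasing as one passes from subsheaves to quotients.
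\end{lem}
\begin{proof}
Since $\fB$ has no higher cohomology, we find
\begin{align*}
\Ext^1(\cS_i,\cS_j)&=H^0(\fB,L^{i-j-1}), & \Ext^1(\cT_i,\cS_j)&=H^0(\fB,L^{i-j}),\\
\Ext^1(\cT_i,\cT_j)&=H^0(\fB,L^{i-j-1}), & \Ext^1(\cS_i,\cT_j)&=0.
\end{align*}
In each case the group vanishes when the first argument has larger weight than the second. So if two consecutive factors are in the wrong order, then the subquotient which they form splits, and we may interchange them. Finitely many interchanges give the required filtration.
\end{proof}

\subsection{The formula}

Let $v$ be an admissible class with $d>0$. Start from the data
$$ (\alpha,\beta,s,t;\,P,Q)=\big(r,\ d,\ \chi(v),\ c_1\cdot\sigma+r(1-g-\ell);\ 1,\ 0\big). $$
The first four entries are the coordinates of the positive class $v(\sigma)$. Stop if
\begin{equation} \label{stop}
\alpha=\beta\qquad\text{or}\qquad \beta t-\alpha s+\alpha\beta\ell\geq0.
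\end{equation}
Otherwise replace the data by
\begin{align*}
&(\alpha,\ \beta-\alpha,\ s-t-\alpha\ell,\ t+\alpha\ell;\ \ P,\ P+qQ) && \text{if }\beta>\alpha,\\
&(\alpha-\beta,\ \beta,\ s-\beta\ell,\ t-s+\beta\ell;\ \ q^{-1}P+Q,\ Q) && \text{if }\alpha>\beta,
\end{align*}
and repeat. The process ends because $\alpha+\beta$ decreases. We call its output the {\em final data} of $v$.

\begin{thm} \label{main}
Let $v$ be an admissible class, and let $E$ be a general sheaf of class $v$.
\begin{enumerate}
\item Suppose that $d>0$, and let $(\alpha,\beta,s,t;\,\sum a_nq^n,\sum b_nq^n)$ be the final data of $v$. Then $H^2(X,E)=0$ and
\begin{align*}
h^0(X,E)&=\sum_n a_n(s-n\beta\ell)^+ +\sum_n b_n(t-n\alpha\ell)^+,\\
h^1(X,E)&=\sum_n a_n(n\beta\ell-s)^+ +\sum_n b_n(n\alpha\ell-t)^+.
\end{align*}
\item If $d<0$ and $r\geq2$, then $h^i(X,E)=h^{2-i}(X,E')$, where $E'$ is a general sheaf of class $v^\vee\otimes K_X$, to which the first part applies.
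\item If $d=0$ and $r\geq2$, then $H^0(X,E)=H^2(X,E)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $d>0$, and suppose that the process stops after $j$ steps. Put $E_0=E(\sigma)$ and $W_0=\cS_0$. For $i<j$, let $E_{i+1}=\Lambda_iE_i$ be the reduction of $E_i$, and put $W_{i+1}=\Lambda_i^\dagger W_i$. Then $E_j$ is a general sheaf of the admissible class $(\alpha,\beta,s,t)$. By Lemma \ref{types}, $W_j$ has type $(\sum a_nq^n,\sum b_nq^n)$. By (\ref{parseval}),
$$ H^*(X,E)\cong H^*(X,\rho^*W_j\otimes E_j). $$
The factors of $W_j$ contribute the groups
\begin{align*}
H^*(X,\rho^*\cS_n\otimes E_j)&=H^*(B,S(E_j)\otimes L^{-n}),\\
H^*(X,\rho^*\cT_n\otimes E_j)&=H^*(B,T(E_j)\otimes L^{-n}).
\end{align*}
The bundles on the right have Euler characteristics $s-n\beta\ell$ and $t-n\alpha\ell$. They are natural by (\ref{stop}) and Proposition \ref{balanced}. If $j=0$ there is only one factor, and we are done.

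If $j>0$, then the process did not stop at step $j-1$, so $\delta(E_j)<0$ by Lemma \ref{numbers}. This means that $s/\beta>t/\alpha$. Apply Lemma \ref{sort} with $x=s/\beta$ and $y=t/\alpha$. The weight of each factor then has the same sign as its Euler characteristic above. We obtain an exact sequence
$$ 0\longrightarrow W^+\longrightarrow W_j\longrightarrow W^-\longrightarrow0, $$
where $W^+$ is built from the factors of positive weight and $W^-$ from the others. The cohomology of $\rho^*W^+\otimes E_j$ is concentrated in degree $0$, and that of $\rho^*W^-\otimes E_j$ in degree $1$. By the long exact sequence, these two groups are $H^0(X,E)$ and $H^1(X,E)$, and $H^2(X,E)=0$. This proves the first part.

The second part is Serre duality together with Lemma \ref{dual}. In the third, $m=r$ and $E=\nu_*(\oo_Y(\tau-\sigma)\otimes M)$. Its restriction to a general fibre is a sum of non-trivial line bundles of degree $0$. Hence $\pi_*E=0$ and $R^1\pi_*E$ is torsion.
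\end{proof}

The omitted case, $r=1$ and $d\leq0$, is elementary, since general points impose independent conditions on the sections of a line bundle.

\begin{rem}
The two steps act on the ratio $z=Q/P$ by $z\mapsto qz+1$ and $z\mapsto qz/(qz+1)$. These are the generators used in \cite{MO}, so $Q/P$ is a $q$-deformed rational number. Bapat, Becker and Licata \cite{BBL} showed that such polynomials count the constituents of spherical objects in the 2-Calabi-Yau category of type $A_2$. Lemma \ref{types} is the analogue of their count for the universal cubic.
\end{rem}

As an example, take $r=3$ and $d=5$. The moduli space has dimension $g+2k$, and (\ref{delta}) shows that there are four ranges:
$$ \begin{array}{c|c|c|c}
 & (\alpha,\beta) & P & Q\\ \hline
k\geq10\ell & (3,5) & 1 & 0\\
4\ell\leq k<10\ell & (3,2) & 1 & 1\\
2\ell\leq k<4\ell & (1,2) & q^{-1}+1 & 1\\
0\leq k<2\ell & (1,1) & q^{-1}+1 & q^{-1}+1+q
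\end{array} $$
When $B=\proj$, applying the theorem to all twists by $f$ determines the splitting type of $\pi_*E$. It is balanced in the first range. In the last range it is a twist of
$$ \oo(\ell)\oplus\oo\oplus\oo(k-\ell)\oplus\oo(k-2\ell)\oplus\oo(k-3\ell). $$

\section{Theta Divisors and Ulrich Bundles} \label{appl}

When $\chi(v)=0$, the sheaves in $\cM(v)$ with non-zero cohomology form the theta locus. It is a determinantal divisor, unless it is the whole of $\cM(v)$. We can now decide which case occurs.

\begin{cor} \label{theta}
Let $v$ be admissible with $d>0$, and let $a$ be the remainder of $r$ modulo $d$. If
\begin{equation} \label{bound}
a=0\qquad\text{or}\qquad\Delta\geq\ell\,(r^2+d^2-ad+a^2),
\end{equation}
then the general sheaf of class $v$ is natural. If (\ref{bound}) fails and $\chi(v)=0$, then every sheaf in $\cM(v)$ has a non-zero section.
\end{cor}
\begin{proof}
As long as $\alpha>\beta=d$, the steps are of type $\Psi$, so $P$ is a power of $q$ and $Q=0$. If the process stops before any step of type $\Phi$, the formula has a single term and $E$ is natural. This certainly happens when $a=0$.

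If $a>0$, these reductions lead to a class with $(\alpha,\beta)=(a,d)$. For this class, (\ref{delta}) gives
$$ 2(\delta+\alpha\beta\ell)=\Delta-\ell(r^2+d^2-ad+a^2). $$
So under (\ref{bound}) the process stops here at the latest.

If (\ref{bound}) fails, one further reduction gives a sheaf $E'$ with $\delta(E')<0$. By Lemma \ref{rules}, $U(E)\cong U(E')\otimes L^n$ for some $n$. The subbundle $S(E')\otimes L^n$ has larger slope than $U(E)$. If $\chi(v)=0$ it therefore has positive Euler characteristic, and $H^0(X,E)\neq0$. Semicontinuity extends this from the general sheaf to all of $\cM(v)$.
\end{proof}

The formula also simplifies above a bound which does not involve $d$. In that range, all unexpected sections come from multiples of $\sigma$.

\begin{cor} \label{large}
Let $v$ be admissible with $d>0$ and $\Delta\geq2r^2\ell$. Then the general sheaf $E$ of class $v$ satisfies
$$ h^0(X,E)=\max_{0\leq i<d/r}\chi(E(-i\sigma))^+. $$
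\end{cor}
\begin{proof}
If $\alpha=r$ and $0<\beta<r$, then $2(\delta+\alpha\beta\ell)=\Delta-\ell(2r^2-r\beta+\beta^2)\geq0$. Hence the process takes only steps of type $\Phi$, say $j$ of them, and $j<d/r$. The factors are $\cS_0,\cT_0,\dots,\cT_{j-1}$, in order of decreasing weight. So $h^0(E)$ is the largest of the partial sums of their Euler characteristics. These sums are $0$ and $\chi(E(-i\sigma))$ for $0\leq i\leq j$.

For the remaining $i<d/r$ we have $H^2(E(-i\sigma))=0$ by Theorem \ref{main}. Hence $\chi(E(-i\sigma))\leq h^0(E(-i\sigma))\leq h^0(E)$.
\end{proof}

Finally, let $H=h\sigma+\pi^*N$ be very ample, so that $h\geq3$. A bundle $F(H)$ is {\em Ulrich} if $F$ and $F(-H)$ have no cohomology. Examples of rank two on such surfaces were constructed by Mir\'o-Roig and Pons-Llopis \cite{MP}, Casnati \cite{Ca} and Lopez \cite{Lo}. The following criterion applies in every rank.

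\begin{cor} \label{ulrich}
Let $v$ be a class with $r\geq2$ and $r<d<r(h-1)$, and assume that $m=1$ or $m\ell\geq2g$. The following are equivalent:
\begin{enumerate}
\item $v$ is admissible, and $F(H)$ is an Ulrich bundle for the general sheaf $F$ of class $v$;
\item $\chi(v)=\chi(v(-H))=0$ and $0\leq c_1\cdot\sigma+r(1-g)\leq r(H\cdot\sigma+\ell)$.
\end{enumerate}
In particular, if $g\leq\ell$, then $(X,H)$ carries Ulrich bundles of every even rank which are $\mu$-stable for a suitable polarisation.
\end{cor}
\begin{proof}
The two Euler characteristics must vanish, so assume that they do. By Serre duality and Lemma \ref{dual}, the first statement says that $v$ and $v'=v^\vee(K_X+H)$ are admissible and that their general sheaves have no cohomology. Both classes are positive.

A positive class with $\chi=0$ has $s=-t$, so $\delta=(\alpha+\beta)t$. If $t\geq0$, then it is admissible by (\ref{adm}), and its general sheaf has no cohomology by Proposition \ref{balanced}. If $t<0$ and the class is admissible, then $s>0$, so $S(E)\subset U(E)$ has sections. The equivalence now follows from
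$$ t(v)=c_1\cdot\sigma+r(1-g),\qquad t(v)+t(v')=r(H\cdot\sigma+\ell). $$

For the last assertion take $r=2n$ and $c_1=n(K_X+H)$, and choose $c_2$ so that $\chi(v)=0$. Then $v'=v$, so the second statement holds.
\end{proof}

\end{document}
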